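\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{descartes}{Descartes' rule of signs}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgnvar}{sgnvar}
\DeclareMathOperator{\conv}{conv}

\title[A short proof of Descartes' rule for circuits]{A Short Proof of Descartes' Rule of Signs for Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bihan and Dickenstein bounded the number of positive solutions of $n$ polynomial equations in $n$ variables with $n+2$ monomials by a sign variation and by a normalized volume. We derive both bounds, multiplicities included, from one elementary identity which removes a root and a sign change at the same time. The proof needs no Wronskians, no Rolle's theorem and no genericity assumption. It also gives the optimal bound of Bihan, Dickenstein and Forsg{\aa}rd.
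\end{abstract}

\maketitle

\section{Introduction}

Write $\sgnvar(c_0,\dots,c_r)$ for the number of sign changes in a real sequence once its zero terms have been deleted. The following bound goes back to 1637.

\begin{descartes}
A nonzero real polynomial $c_0+c_1x+\dots+c_rx^r$ has at most $\sgnvar(c_0,\dots,c_r)$ positive roots, multiplicities included.
\end{descartes}

The classical proof of Segner and Gauss rests on a single observation: dividing out a positive root lowers the sign variation. In this note we prove the multivariate rule of Bihan and Dickenstein~\cite{BD} in the same manner.

Let $\A=\{w_0,\dots,w_{n+1}\}\subset\Z^n$ have $n+2$ elements, let $C=(c_{i,j})$ be a real $n\times(n+2)$ matrix, and let $n_\A(C)$ be the number of solutions in $\R^n_{>0}$, counted with multiplicity, of
\begin{equation}\label{E:system}
\sum_{j=0}^{n+1}c_{i,j}\,x^{w_j}=0,\qquad i=1,\dots,n.
\end{equation}
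Let $A$ be the $(n+1)\times(n+2)$ matrix with columns $(1,w_j)$. As in~\cite{BD}, the standing hypotheses are
\begin{equation}\label{E:hyp}
\rk A=n+1,\qquad \rk C=n,\qquad \ker C\cap\R^{n+2}_{>0}\neq\emptyset.
\end{equation}
Without the last one there is no positive solution.

The main theorem of~\cite{BD} states that $n_\A(C)$, when finite, is bounded both by the normalized volume $\vol_{\Z\A}(\A)$ and by the sign variation of a sequence $s_\alpha$. This sequence consists of the coefficients of the affine relation on $\A$, ordered and grouped according to the maximal minors of $C$. Bihan, Dickenstein and Forsg{\aa}rd~\cite{BDF} later found an optimal bound in terms of the partial sums of $s_\alpha$.

The earlier proofs use Gale duality~\cite{BS07,BS08} to pass to one equation $G(y)=0$, where $G$ is a linear combination of logarithms, and then differentiate. In~\cite{BD}, the zeros of $G'$ are bounded by means of the Wronskian criterion of P\'olya and Szeg\H{o}~\cite{PS}, Rolle's theorem is applied in several coordinate systems, and the resulting estimates are combined. The volume bound comes from a separate degree count. The proof in~\cite{BDF} needs only one coordinate system, but supplements the Wronskian criterion with a version of Fekete's lemma. Wronskians also underlie the recent Budan--Fourier refinement~\cite{B26b}. The most elementary argument we know is the one Bihan describes in the introduction of~\cite{B26a}: apply Rolle's theorem, take the degree of the numerator of $G'$, and subtract the zeros forced on the other arcs of the projective line. It is given there for generic data and nondegenerate solutions, and it yields the bound $\sgnvar(s_\alpha)$ only.

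We keep the Gale reduction, which we prove directly, but we never differentiate $G$. If the origin $y=0$ is placed at a solution, then
\[
G(y)=-y\int\frac{\mu(t)}{1+ty}\,dt,
\]
where $\mu$ is the step function whose jumps are the terms of $s_\alpha$. Dividing out a root of this integral produces an integral of the same form with one sign change fewer. This gives the bound of~\cite{BDF}, and the two bounds of~\cite{BD} follow from it by one count. Multiple roots, vanishing minors of $C$ and supports which are not circuits require no separate treatment.

Several ingredients are borrowed. The partial sums, and the comparison of their sign variation with the two earlier bounds, are due to~\cite{BDF}. Coordinates of the form $1+t_jy$, with the ordering read off from the $t_j$, are used by M\"uller and Regensburger~\cite{MR}. The integral above is an instance of the exponential representation of Markov and Krein~\cite{KN}. Lemma~\ref{L:key} is a form of the classical variation diminishing property of the Cauchy kernel~\cite{Karlin}, and removing a sign change by a linear factor is a device going back at least to Laguerre~\cite{Lag}. Our contribution is the proof obtained by combining them; no result from these sources is assumed.

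Section~\ref{S:statement} recalls the definitions and states the theorem, and Section~\ref{S:proof} proves it. Section~\ref{S:sharp} follows the proof through an example in which the bounds are attained.

\section{Orderings and statement of the theorem}\label{S:statement}

We write $[k]=\{0,\dots,k-1\}$.

\subsection{The exponent matrix $A$}

Let $A(j)$ be $A$ without its column $j$, and put $\lambda_j=(-1)^{j+1}\det A(j)$. By Cramer's rule the nonzero vector $\lambda$ spans $\ker A$, so that
\begin{equation}\label{E:relation}
\sum_j\lambda_j=0,\qquad\sum_j\lambda_jw_j=0.
\end{equation}
The set $\A$ is a \emph{circuit} if no $\lambda_j$ vanishes; we do not need to assume this. Let $I=\gcd(\lambda_0,\dots,\lambda_{n+1})$, let $\vol_\Z(\A)$ be $n!$ times the Euclidean volume of $\conv(\A)$, and put $\vol_{\Z\A}(\A)=\vol_\Z(\A)/I$. We have the standard formula
\begin{equation}\label{E:volume}
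\vol_\Z(\A)=\sum_{\lambda_j>0}\lambda_j=\frac12\sum_j|\lambda_j|.
\end{equation}
Indeed, the weight vectors expressing a point of $\conv(\A)$ as a convex combination of $\A$ form a segment parallel to $\lambda$, and exactly one of them vanishes at some index $j$ with $\lambda_j>0$. Hence the simplices $\conv(\A\setminus\{w_j\})$ with $\lambda_j>0$, whose normalized volumes are these $\lambda_j$, cover $\conv(\A)$ and have disjoint interiors.

\subsection{The coefficient matrix $C$}

A \emph{Gale dual} of $C$ is the list of rows $P_0,\dots,P_{n+1}\in\R^2$ of a matrix whose columns are a basis of $\ker C$. Let $C(i,j)$ be $C$ without its columns $i$ and $j$, and write $i\sim j$ if $i=j$ or $\det C(i,j)=0$.

\begin{definition}[\cite{BD}]
A permutation $\alpha$ of $[n+2]$ is an \emph{ordering} of $C$ if the determinants $\det(P_{\alpha_i},P_{\alpha_j})$, $i<j$, are all nonnegative or all nonpositive.
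\end{definition}

A change of basis multiplies these determinants by a common nonzero factor, so the choice of Gale dual is irrelevant.

\begin{lemma}\label{L:order}
Let $u,v$ be a basis of $\ker C$ with $u$ positive, and put $t_j=v_j/u_j$. Then $\alpha$ is an ordering if and only if $t_{\alpha_0},\dots,t_{\alpha_{n+1}}$ is monotone, and $i\sim j$ if and only if $t_i=t_j$.
\end{lemma}

\begin{proof}
For this basis $\det(P_i,P_j)=u_iu_j(t_j-t_i)$. Moreover, $C(i,j)$ is singular exactly when a nonzero vector of $\ker C$ vanishes in positions $i$ and $j$, that is, when $\det(P_i,P_j)=0$.
\end{proof}

Thus orderings exist, $\sim$ is an equivalence relation, and an ordering $\alpha$ runs through its classes one after another. Call them $K_0,\dots,K_{k-1}$ in that order; they are the sets so named in~\cite[\S2.3]{BD}.

\subsection{The theorem}

For $r\in[k]$ put
\[
\bar\lambda_r=\sum_{j\in K_r}\lambda_j,\qquad \mu_r=\bar\lambda_0+\dots+\bar\lambda_r,
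\]
and let $s_\alpha=(\bar\lambda_0,\dots,\bar\lambda_{k-1})$. By~\eqref{E:relation}, $\mu_{k-1}=0$.

\begin{thm}\label{T:main}
Assume~\eqref{E:hyp} and let $\alpha$ be an ordering of $C$. If $n_\A(C)$ is finite, then
\begin{equation}\label{E:BD}
n_\A(C)\le\min\{\sgnvar(s_\alpha),\,\vol_{\Z\A}(\A)\}.
\end{equation}
More precisely, if $0<n_\A(C)<\infty$ and $m=\sgnvar(\mu_0,\dots,\mu_{k-1})$, then
\begin{equation}\label{E:BDF}
n_\A(C)\le m+1\le\min\{\sgnvar(s_\alpha),\,\vol_{\Z\A}(\A)\}.
\end{equation}
\end{thm}

Inequality~\eqref{E:BD} is~\cite[Theorem~2.9]{BD}, and~\eqref{E:BDF} is the refinement in~\cite[\S2]{BDF}.

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

\subsection{A univariate rule of signs for integrals}

Let $J$ be a compact interval and let $\Delta=\{y\in\R: 1+ty>0\text{ for all }t\in J\}$, an open interval containing $0$. To an integrable function $h$ on $J$ we attach the analytic function
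\[
F_h(y)=\int_J\frac{h(t)}{1+ty}\,dt,\qquad y\in\Delta.
\]

\begin{lemma}\label{L:key}
Suppose that $h$ is not zero almost everywhere, and that there are $\tau_1,\dots,\tau_m\in J$ such that $h(t)\prod_{i=1}^m(\tau_i-t)$ does not change sign on $J$. Then $F_h$ has at most $m$ roots in $\Delta$, counted with multiplicity.
\end{lemma}

\begin{proof}
We use induction on $m$. If $m=0$, the integrand does not change sign, so $F_h$ has no root. Let $m\ge1$, let $z\in\Delta$ be a root of $F_h$, and put $\tau=\tau_m$. Multiply the identity
\[
\frac{1+\tau y}{1+ty}-\frac{1+\tau z}{1+tz}=\frac{(y-z)(\tau-t)}{(1+ty)(1+tz)}
\]
by $h(t)$ and integrate over $J$. As $F_h(z)=0$, the result is
\begin{equation}\label{E:divide}
(1+\tau y)\,F_h(y)=(y-z)\,F_g(y),\qquad\text{where } g(t)=\frac{\tau-t}{1+tz}\,h(t).
\end{equation}
Since $1+tz>0$ on $J$, the function $g$ satisfies the hypothesis with $\tau_1,\dots,\tau_{m-1}$, so $F_g$ has at most $m-1$ roots. Since $1+\tau y>0$ on $\Delta$, equation~\eqref{E:divide} shows that $F_h$ has exactly one root more.
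\end{proof}

\subsection{The proof of the theorem}

Recall that the multiplicity of a solution is the dimension of the ring of analytic germs at that point modulo the ideal of the equations. In one variable it is the order of vanishing. This quotient ring is unaffected if we change coordinates, choose other generators of the ideal, or adjoin an unknown together with an equation expressing it analytically in terms of the others. We call two systems \emph{equivalent} if they are related by such operations.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Inequality~\eqref{E:BD} is trivial if $n_\A(C)=0$, so it suffices to prove~\eqref{E:BDF}. Dividing the equations by $x^{w_0}$ translates $\A$ and does not change $\lambda$, so we may assume $w_0=0$.

\smallskip
\emph{Step 1: one equation in one variable.}
Fix a positive solution $\xi$. Then $u=(\xi^{w_j})_j$ is a positive vector of $\ker C$ with $u_0=1$. Complete it to a basis by a vector $v$ with $v_0=0$, and put $t_j=v_j/u_j$. By Lemma~\ref{L:order}, after replacing $v$ by $-v$ if necessary, $t_j=\theta_r$ for $j\in K_r$, where $\theta_0<\dots<\theta_{k-1}$. Take $J=[\theta_0,\theta_{k-1}]$, so that $\Delta$ is the set where all $1+t_jy$ are positive. Consider the system
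\begin{equation}\label{E:xy}
x^{w_j}=u_j(1+t_jy),\qquad j=1,\dots,n+1,
\end{equation}
in $x\in\R^n_{>0}$ and $y\in\R$. All its solutions have $y\in\Delta$. We can eliminate either $y$ or $x$ from it.

To eliminate $y$, write~\eqref{E:xy} as $E=0$, where $E=(x^{w_j})_j-u-yv$ has $E_0=0$ identically. Choose $q$ with $v_q\ne0$. No nonzero combination of $u$ and $v$ vanishes in both positions $0$ and $q$, so the linear map $E\mapsto(CE,E_0,E_q)$ is invertible. Hence~\eqref{E:xy} is equivalent to $CE=0$, $E_q=0$. This is the system~\eqref{E:system} together with $y=(x^{w_q}-u_q)/v_q$.

To eliminate $x$, put $X_i=\log(x_i/\xi_i)$. Since $(e^a-e^b)/(a-b)$ is analytic and positive on $\R^2$, the system~\eqref{E:xy} is equivalent to
\[
\langle w_j,X\rangle=\log(1+t_jy),\qquad j=1,\dots,n+1.
\]
By~\eqref{E:relation} there is $p\ge1$ with $\lambda_p\ne0$. Then the $w_j$ with $j\ne0,p$ form a basis of $\R^n$, so their equations express $X$ analytically in terms of $y\in\Delta$. Equation $p$ may be replaced by the combination of all the equations with coefficients $\lambda_j$. By~\eqref{E:relation} and $t_0=0$, this combination is
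\[
G(y):=\sum_{j=0}^{n+1}\lambda_j\log(1+t_jy)=0.
\]
Therefore $n_\A(C)$ is the number of roots of $G$ in $\Delta$, counted with multiplicity.

\smallskip
\emph{Step 2: the bound $m+1$.}
Let $\mu(t)=\sum_{j:\,t_j\le t}\lambda_j$, a step function equal to $\mu_r$ on $[\theta_r,\theta_{r+1})$. For $y\in\Delta$ we have
\[
\log(1+t_jy)=\log(1+\theta_{k-1}y)-y\int_{t_j}^{\theta_{k-1}}\frac{dt}{1+ty}.
\]
Multiplying by $\lambda_j$, summing, and using $\sum_j\lambda_j=0$, we obtain
\[
G(y)=-y\,F_\mu(y).
\]
As $n_\A(C)$ is finite, $G\not\equiv0$, so some $\mu_r$ is nonzero. The step function $\mu$ changes sign $m$ times. Lemma~\ref{L:key}, with one point $\tau_i$ placed at each sign change, shows that $F_\mu$ has at most $m$ roots. Hence $n_\A(C)\le m+1$.

\smallskip
\emph{Step 3: the sign variation and the volume.}
Choose $r_0<\dots<r_m$ such that $\mu_{r_0},\dots,\mu_{r_m}$ are nonzero and alternate in sign. Cutting $s_\alpha$ after these positions gives $m+2$ consecutive blocks, with sums
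\[
\mu_{r_0},\quad\mu_{r_1}-\mu_{r_0},\quad\dots,\quad\mu_{r_m}-\mu_{r_{m-1}},\quad-\mu_{r_m}.
\]
These sums alternate in sign, and each block contains a term with the sign of its sum. So $\sgnvar(s_\alpha)\ge m+1$. Their absolute values add up to $2\sum_i|\mu_{r_i}|$, and each $\mu_{r_i}$ is a nonzero multiple of $I$. By the triangle inequality and~\eqref{E:volume},
\[
2(m+1)I\le2\sum_i|\mu_{r_i}|\le\sum_j|\lambda_j|=2\vol_\Z(\A).
\]
So $\vol_{\Z\A}(\A)\ge m+1$ as well.
\end{proof}

\begin{remark}
The integrality of the exponents enters only in the volume estimate. For real exponents the same proof gives $n_\A(C)\le m+1\le\sgnvar(s_\alpha)$ whenever $0<n_\A(C)<\infty$.
\end{remark}

\section{Sharpness of the bounds}\label{S:sharp}

It is shown in~\cite{BDF} that every circuit supports a system attaining the bound $m+1$; we do not reprove this. When the bound is attained, repeated use of~\eqref{E:divide} writes $G$ as a rational function, which carries all the roots, times an integral whose integrand does not change sign.

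\begin{example}
Let $w_0,\dots,w_3$ be $(0,0),(1,0),(0,1),(1,1)$, so that $\lambda=(1,-1,-1,1)$ and $\vol_{\Z\A}(\A)=2$. The system
\[
-1+2x_1-x_2=0,\qquad 2-3x_1+x_1x_2=0
\]
has the solution $\xi=(1,1)$, and $\ker C$ is spanned by $u=(1,1,1,1)$ and $v=(0,1,2,3)$. The identity is an ordering, $s_\alpha=\lambda$, and the partial sums are $1,0,-1,0$. Thus all three bounds in~\eqref{E:BDF} equal $2$. The step function $\mu$ takes the values $1,0,-1$ on the three unit intervals of $J=[0,3]$, so $F_\mu(0)=0$. Equation~\eqref{E:divide} with $z=0$ and $\tau=2$ gives
\[
G(y)=\log\frac{1+3y}{(1+y)(1+2y)}=-\frac{y^2}{1+2y}\int_0^3\frac{(2-t)\,\mu(t)}{1+ty}\,dt.
\]
The last integral is positive on $\Delta=(-1/3,\infty)$. Hence $\xi$ is the only positive solution, it has multiplicity $2$, and $n_\A(C)=2$.
\end{example}

\end{document}
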